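\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Holonomy rules out compact center-unstable leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of F.~Rodriguez Hertz, J.~Rodriguez Hertz and R.~Ures: in dimension three, all leaves of an invariant center-unstable (or center-stable) foliation are non-compact. The argument takes place in the basin of a single leaf and uses no 3-manifold topology.
\end{abstract}

\maketitle

\section{Introduction}

The invariant bundles of a smooth dynamical system are often not differentiable, so Frobenius' theorem cannot decide whether they are tangent to foliations. This note concerns an obstruction to integrability for partially hyperbolic systems.

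A diffeomorphism $f$ of a closed 3-manifold $M$ is {\em partially hyperbolic} if there are an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles and a Riemannian metric such that
$$\|Df\,v_s\|<\|Df\,v_c\|<\|Df\,v_u\|\quad\text{and}\quad\|Df\,v_s\|<1<\|Df\,v_u\|$$
for all unit vectors $v_\sigma\in E^\sigma_x$, $\sigma=s,c,u$, and all $x\in M$. The three bundles are continuous, and $E^s$ and $E^u$ are uniquely integrable \cite{bp,hps}. One calls $f$ {\em $cu$-dynamically coherent} if it preserves a foliation tangent to $E^{cu}=E^c\oplus E^u$. As usual, foliations are continuous and have $C^1$ leaves.

Such a foliation need not exist. On $\T^3$, Brin, Burago and Ivanov \cite{bbi2} obtained it under the stronger assumption of absolute partial hyperbolicity, while F.~Rodriguez Hertz, J.~Rodriguez Hertz and R.~Ures \cite{example} found a partially hyperbolic diffeomorphism without one. Their example contains a torus tangent to $E^{cu}$, and it was suggested by the following result, which they proved in \cite{hhu}.

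\begin{theorem}\label{main}
Let $f$ be a partially hyperbolic diffeomorphism of a closed 3-manifold $M$, and let $\F$ be an $f$-invariant foliation tangent to $E^{cu}$. Then no leaf of $\F$ is compact.
\end{theorem}

Applied to $f^{-1}$, this gives the same conclusion for $E^s\oplus E^c$. The theorem is one of the ingredients in the classification of partially hyperbolic diffeomorphisms on 3-manifolds with solvable fundamental group \cite{hp1}.

The proof in \cite{hhu} cuts $M$ along a periodic torus and identifies the result with $\T^2\times[0,1]$. This step needs the irreducibility of $M$ and the classification of Anosov tori \cite{tori}, which rests on the Jaco--Shalen--Johannson decomposition. The proof then builds Franks' semiconjugacy \cite{franks}, describes its fibers by means of center curves, and finds a null-homotopic closed transversal. This is excluded by Novikov's theorem \cite{novikov} and the absence of Reeb components \cite{bi}. Ures and Yu \cite{uy} have recently carried the semiconjugacy argument to higher-dimensional tori. The classification of systems with center-stable tori \cite{hp2} also starts from Anosov tori and the semiconjugacy.

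Our proof uses none of these tools. A compact leaf $T$ is a periodic attracting torus on which the return map induces a hyperbolic matrix (Section~\ref{s.leaves}). Since $\pi_1(T)$ is abelian, there is a holonomy-invariant way to measure stable arcs on one side of $T$, and arcs that approach $T$ have unbounded mass (Section~\ref{s.holonomy}). On the other hand, far from $T$ every short stable arc can be slid along $\F$ to the boundary of the basin of $T$. It follows that the forward iterates of any given arc have bounded mass. Hyperbolicity improves ``bounded'' to ``summable'', which is a contradiction (Section~\ref{s.proof}).

The preparatory material is known, and we prove it in order to be self-contained. Proposition~\ref{finite} is an easy case of a theorem of Hammerlindl \cite{ham}, and the use of backward iterates in its proof comes from \cite{hhu}. Proposition~\ref{hyperbolic} and the idea of its proof are found in \cite[Proposition 2.1]{bbi1} and \cite[Lemma 2.5]{hhu}. Proposition~\ref{measure} is a simple instance of the holonomy-invariant measures studied by Plante \cite{plante1,plante2}. Following a path until it leaves a union of stable leaves is a device that appears in Bonatti--Wilkinson \cite{bw}. The new part is Section~\ref{s.proof}.

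\section{Dynamics on compact leaves}\label{s.leaves}

The choices of orientations of $E^s_x$, $E^c_x$ and $E^u_x$ form a finite cover of $M$, to which $f$ and $\F$ lift. Compact leaves lift to compact leaves. We may therefore assume that the three bundles are oriented and that $f$ preserves their orientations. (Connectedness of $M$ is never used.) Fix $\kappa<1$ with $\|Df|_{E^s}\|\le\kappa$.

A {\em box} is a subset of $M$ parametrized homeomorphically by $D\times[0,1]$, with $D$ a closed disc, so that each $D\times\{t\}$ lies in a leaf of $\F$ and each {\em vertical} $\{z\}\times[0,1]$ is a stable arc of length at most $1$. Since $\F$ is transverse to the stable foliation, the interiors of finitely many boxes cover $M$. We fix such a cover, and from now on ``box'' means one of its members.

\begin{proposition}\label{finite}
The foliation $\F$ has finitely many compact leaves. In particular, each of them is periodic.
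\end{proposition}

\begin{proposition}\label{hyperbolic}
An $f$-invariant compact leaf $T$ is a torus, and the automorphism $A$ of $\pi_1(T)=\Z^2$ induced by $f$ is hyperbolic.
\end{proposition}

\begin{proposition}\label{basin}
Let $T$ be an $f$-invariant compact leaf, and let $B$ be the union of the stable leaves that meet $T$. Send $(q,r)\in T\times\R$ to the point at signed distance $r$ from $q$ along its stable leaf. Then $B$ is open, and this map is a homeomorphism from $T\times\R$ onto $B$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $k$ be the number of boxes, and suppose that $T_0,\dots,T_k$ are distinct compact leaves. Their mutual distances are at least some $d>0$. Take $n$ with $\kappa^n<d$. Two of the leaves $f^{-n}(T_i)$ meet the same box, so they are joined by a stable arc of length at most $1$. The image of this arc under $f^n$ joins two of the $T_i$ and is shorter than $d$, which is absurd.
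\end{proof}

\begin{proof}[Proof of Proposition \ref{hyperbolic}]
The surface $T$ is oriented and foliated by unstable leaves, so it is a torus. Write $T=\R^2/\Z^2$ and let $\varphi$ be a lift of $f|_T$. Then $\varphi-A$ is bounded. If $A$ is not hyperbolic, both its eigenvalues have modulus one, and $\|A^n\|=O(n)$. Hence, for a compact unstable arc $I\subset\R^2$, the arc $\varphi^n(I)$ lies in a ball of radius $O(n^2)$.

Cover $T$ by finitely many flow boxes of the unstable foliation. The ball meets $O(n^4)$ of their lifts. By the Poincar\'e--Bendixson argument, a leaf of a foliation of the plane crosses each flow box at most once. So $\varphi^n(I)$ has length $O(n^4)$, whereas unstable lengths grow exponentially.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basin}]
The map is continuous and its image is $B$. If it were not injective, some non-trivial stable arc would have both ends on $T$. Its iterates would be arbitrarily short arcs of the same kind, which is impossible because $T$ is compact and transverse to $E^s$. Invariance of domain finishes the proof.
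\end{proof}

For the rest of the paper we suppose that $\F$ has a compact leaf $T$. Replacing $f$ by an iterate, we assume that $f(T)=T$. We identify $B$ with $T\times\R$ and call $r$ the {\em height} of $(q,r)$. Note that $f(B)=B$, and that $f$ sends a point of height $r>0$ to a point of height in $(0,\kappa r]$.

The Lefschetz number $\det(\mathrm{Id}-A)$ of $f|_T$ is not zero, so $f|_T$ has a fixed point. We take it as the origin of $T=\R^2/\Z^2$. Lift $\F|_B$ to $\R^2\times\R$, and let $\tilde f$ be the lift of $f|_B$ that fixes $(0,0)$. Then
\begin{equation}\label{lift}
\tilde f(\gamma,r)=(A\gamma,g(r))\qquad\text{for all }\gamma\in\Z^2,
\end{equation}
where $g$ is an increasing homeomorphism of $\R$ with $0<g(r)\le\kappa r$ for $r>0$.

\section{Holonomy of a compact leaf}\label{s.holonomy}

The aim of this section is the following statement, in which the dynamics plays no role.

\begin{proposition}\label{measure}
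There are $\eps>0$, a homomorphism $\tau:\Z^2\to\R$ and a function $\ell:\R^2\times(0,\eps]\to\R$, bounded on compact sets, such that:
\begin{enumerate}
\item $\ell$ is constant along every path in $\R^2\times(0,\eps]$ that stays in a leaf;
\item $\ell(q+\gamma,r)=\ell(q,r)+\tau(\gamma)$ for all $\gamma\in\Z^2$;
\item $\ell(q,r)$ is non-increasing in $r$, and $\ell(0,r)\to+\infty$ as $r\to0$.
\end{enumerate}
\end{proposition}

We first recall the holonomy of $T$; see \cite[Chapter 2]{cc}. Let $\Delta\subset\R^2$ be a closed disc centered at $0$. Since $\Delta$ is simply connected, for small $r\ge0$ the leaf through $(0,r)$ contains a continuous graph over $\Delta$ passing through $(0,r)$. These graphs fill a neighborhood of $\Delta\times\{0\}$ in $\Delta\times[0,\infty)$. Let $\xi$ be the function equal to $r$ on the graph through $(0,r)$. It is continuous and strictly increasing in the height, and near $\Delta\times\{0\}$ it does not change when $\Delta$ is enlarged. Thus $\xi(q,r)$ is defined for $q$ in any given bounded set and $r$ small.

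For $\gamma\in\Z^2$ put $h_\gamma(r)=\xi(\gamma,r)$. Translation by $\gamma$ preserves the lifted foliation, so
\begin{equation}\label{equivariance}
\xi(q+\gamma,r)=h_\gamma(\xi(q,r))
\end{equation}
for $q$ in any given bounded set and $r$ small. In particular, the $h_\gamma$ are germs at $0$ of increasing homeomorphisms of $[0,\infty)$, and $h_{\gamma+\gamma'}=h_\gamma\circ h_{\gamma'}$.

Let $Q=(-1,1)^2$, and let $S$ be the finite set of those $\gamma\in\Z^2$ for which $Q+\gamma$ meets $Q$.

\begin{lemma}\label{free}
There is a basis $a,b$ of $\Z^2$ such that $h_a(r)<r$ for all small $r>0$.
\end{lemma}

\begin{proof}
Start with any basis $a,b$. If a small $r>0$ is fixed by $h_a$ and $h_b$, then it is fixed by $h_\gamma$ for all $\gamma\in S$. By \eqref{equivariance}, the graph $\{\xi=r\}$ over $Q$ then matches its translates and projects to a compact leaf. Different values of $r$ give different leaves. So, by Proposition~\ref{finite}, there is $\delta>0$ such that $h_a$ and $h_b$ have no common fixed point in $(0,\delta]$. We take $\delta$ so small that $h_a^{\pm1}$ and $h_b^{\pm1}$ are defined and commute on this interval.

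Suppose that both maps have positive fixed points arbitrarily close to $0$. Choose $0<s<r\le\delta$ with $h_b(s)=s$ and $h_a(r)=r$. Changing the sign of $b$ if needed, assume $h_b(r)\le r$. The points $h_b^n(r)$, $n\ge0$, are fixed by $h_a$ and form a non-increasing sequence in $[s,r]$. Their limit is a common fixed point, a contradiction. Hence one of the two maps has no small positive fixed point, and it remains to relabel the basis and adjust a sign.
\end{proof}

\begin{proof}[Proof of Proposition \ref{measure}]
By Lemma~\ref{free}, for small $\delta$ there is a decreasing homeomorphism $(0,\delta]\to[0,\infty)$, $r\mapsto y$, that conjugates $h_a$ to $y\mapsto y+1$. In this coordinate $h_b$ commutes with $y\mapsto y+1$ for large $y$, so there it coincides with a lift $H$ of a circle homeomorphism. An invariant probability measure of that homeomorphism lifts to a measure $\nu$ on $\R$ which is invariant under $H$ and under $y\mapsto y+1$.

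Define $\ell_0(r)=\nu([0,y))$. This function is non-increasing in $r$ and tends to $+\infty$ as $r\to0$. By the invariance of $\nu$, both $\ell_0\circ h_a-\ell_0$ and $\ell_0\circ h_b-\ell_0$ are constant for small $r$. So there is a homomorphism $\tau$ such that, for each $\gamma$, we have $\ell_0\circ h_\gamma=\ell_0+\tau(\gamma)$ for small $r$.

Put $\ell=\ell_0\circ\xi$ on $Q\times(0,\eps]$. Since $S$ is finite, \eqref{equivariance} shows that for small $\eps$ the identity (2) holds whenever $q$ and $q+\gamma$ both lie in $Q$. The translates of $Q$ cover $\R^2$, so (2) extends $\ell$ uniquely to $\R^2\times(0,\eps]$. The other properties are inherited from $\xi$ and $\ell_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s.proof}

Let $U=T\times(0,\eps]$, so that $f(U)\subset U$. The {\em mass} of a compact stable arc $J\subset U$ is
$$m(J)=|\ell(x)-\ell(x')|,$$
where $x$ and $x'$ are the ends of a lift of $J$. By Proposition~\ref{measure}, the mass does not depend on the lift and is additive under subdivision. It does not change when $J$ moves continuously within $U$ with each end travelling in a leaf of $\F$. Moreover, there is a constant $C$ such that
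\begin{equation}\label{layer}
m(J)\le C\qquad\text{whenever }J\subset T\times[\eps/2,\eps].
\end{equation}

The next lemma is the heart of the proof.

\begin{lemma}\label{bounded}
For every compact stable arc $J\subset U$, the sequence $m(f^n(J))$, $n\ge0$, is bounded.
\end{lemma}

\begin{proof}
The boxes contained in $B$ form a compact subset of $B$, so they lie in $T\times[-R,R]$ for some $R>0$. Choose $N$ with $f^{-N}(J)\subset T\times(R,\infty)$, and divide $f^{-N}(J)$ into finitely many arcs, each lying in a vertical of a box. None of these boxes is contained in $B$. By additivity, it is enough to prove that each of these arcs $I$ satisfies $m(f^n(I))\le C$ for all large $n$.

Write $I=\{z_0\}\times K$ in the coordinates $D\times[0,1]$ of its box. Since $B$ is a union of stable leaves, each vertical is either contained in $B$ or disjoint from it, and at least one is disjoint from it. As $B$ is open, we can move $z_0$ in $D$ until the first time this happens. We get a path $z_t$, $t\in[0,1]$, such that the arcs $I_t=\{z_t\}\times K$ lie in $B$ for $t<1$, while $I_1\cap B=\emptyset$.

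Each point of $I$ travels in a leaf of $\F$ different from $T$, so $I_t\subset T\times(0,\infty)$ for $t<1$. For fixed $n$, the arcs $f^n(I_t)$ converge as $t\to1$ to $f^n(I_1)$, which is disjoint from $B$. Hence they leave every compact subset of $B$, and their heights tend to $+\infty$.

Now let $n$ be so large that $f^n(I)\subset T\times(0,\eps)$ and $\kappa^n<\eps/2$. Let $t<1$ be the first time at which $f^n(I_t)$ touches $T\times\{\eps\}$. Up to that time the arcs stay in $U$, so $m(f^n(I))=m(f^n(I_t))$. The arc $f^n(I_t)$ has length at most $\kappa^n<\eps/2$, so it lies in $T\times[\eps/2,\eps]$. By \eqref{layer}, its mass is at most $C$.
\end{proof}

We can now conclude. Let $a,b$ be the basis given by Lemma~\ref{free}. Fix $r_0>0$ so small that, for $0<r\le r_0$, we have $h_a(r)<r$ and, for $\gamma\in\{a,b\}$, the points $(0,h_\gamma(r))$ and $(\gamma,r)$ are joined by a path in a leaf inside $\R^2\times(0,\eps]$. The image of this path under $\tilde f^n$ again lies in a leaf and inside $\R^2\times(0,\eps]$. Therefore \eqref{lift} and Proposition~\ref{measure} give
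\begin{equation}\label{key}
\ell\bigl(0,g^n(h_\gamma(r))\bigr)=\ell\bigl(A^n\gamma,g^n(r)\bigr)=\ell\bigl(0,g^n(r)\bigr)+\tau(A^n\gamma)
\end{equation}
for all $n\ge0$, $0<r\le r_0$ and $\gamma\in\{a,b\}$.

Thus $|\tau(A^n\gamma)|$ is the mass of the $n$-th iterate of the stable arc with ends $(0,r_0)$ and $(0,h_\gamma(r_0))$. By Lemma~\ref{bounded}, the sequences $\tau(A^na)$ and $\tau(A^nb)$ are bounded. Since $A$ is hyperbolic, the linear extension of $\tau$ to $\R^2$ must vanish on the expanding direction of $A$. In other words,
$$\tau\circ A=\theta\,\tau,$$
where $\theta$ is the eigenvalue of $A$ with $|\theta|<1$.

Finally, $h_a^j(r_0)\to0$ as $j\to\infty$, so we can fix $j$ with $h_a^j(r_0)\le g(r_0)$. Set $u_n=\ell(0,g^n(r_0))$. Using the monotonicity of $g$ and $\ell$, and then \eqref{key} $j$ times, we obtain
$$u_{n+1}\le\ell\bigl(0,g^n(h_a^j(r_0))\bigr)=u_n+j\,\theta^n\,\tau(a).$$
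Hence the sequence $u_n$ is bounded above. But $g^n(r_0)\to0$, so $u_n\to+\infty$ by Proposition~\ref{measure}(3). This contradiction proves Theorem~\ref{main}. \qed

\end{document}
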